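\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hgt}{\operatorname{ht}}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\numberwithin{equation}{section}

\title{The distribution of values of $L(1,\chi_d)$ along exponentially sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For a non-zero rational number $a$ we write $\chi_a$ for the primitive real character attached to $\Q(\sqrt a)$, so that $\chi_d$ has its usual meaning when $d$ is a fundamental discriminant. This paper is about the values $L(1,\chi_d)$ when $d$ runs through a sequence with only about $\log x$ members up to $x$. The principal example is the sequence of discriminants of the fields $\Q(\sqrt{\pm n!})$. We show that along it $L(1,\chi_d)$ is distributed like a random Euler product, we compute the complex moments, and we determine the decay of both tails. The difficulty is that the Generalized Riemann Hypothesis (GRH), applied to each character, still leaves every value uncertain by a factor of $2$.

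We first recall where this factor comes from. Let $\log_j$ be the $j$-fold iterated logarithm, and put $L(s,\chi;y)=\prod_{p\le y}(1-\chi(p)p^{-s})^{-1}$. Littlewood [17] deduced from GRH that $L(1,\chi_d)\sim L(1,\chi_d;\log^2|d|)$, and hence that
\begin{equation}\label{lit}
\Big(\frac12+o(1)\Big)\frac{\zeta(2)}{e^\gamma\log_2|d|}\le L(1,\chi_d)\le(2+o(1))e^\gamma\log_2|d|.
\end{equation}
Chowla [3] came within a factor of $2$ of both bounds by prescribing $\chi_d(p)$ for $p$ up to about $\log|d|$. The gap is the possible effect of the primes between $\log|d|$ and $\log^2|d|$. Montgomery and Vaughan [19] conjectured that Chowla's examples have the true extreme size.

On average over all $|d|\le x$ these primes are harmless. Chowla and Erd\H os [4] proved that $L(1,\chi_d)$ has a limiting distribution, which Elliott [10] studied further. Granville and Soundararajan [14] evaluated the complex moments. They showed, in a wide range of $\tau\to\infty$, that the proportion of $d$ with $L(1,\chi_d)>e^\gamma\tau$ is
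\begin{equation}\label{gs}
\exp\Big(-(1+o(1))\frac{e^{\tau-C_1}}{\tau}\Big),\qquad
C_1=\int_0^1\tanh t\,\frac{dt}t+\int_1^\infty(\tanh t-1)\frac{dt}t .
\end{equation}
See [9] for recent work on the extreme values. Thinner families, given by quadratic polynomials, were treated by Dahl and Lamzouri [6] and by Dahl and Kala [5]. All these families have a positive power of $x$ members. That is enough to discard the $L$-functions with zeros near $1$, and to average over all the primes that remain.

The first of these steps is no longer needed, because of the following recent theorem [20], which we use throughout:
\begin{equation}\label{qrh}
\text{\emph{no Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$.}}
\end{equation}
(Any fixed zero-free half-plane would serve, with other exponents below.) It allows us to truncate every Euler product at a power of $\log|d|$. The second step is still a problem for a family with $\log x$ members, since even on GRH there are far more primes to control than discriminants to average over.

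We now state the results. Fix a sign and put $\psi_n=\chi_{\pm n!}$ for $n\ge2$. The logarithm of the conductor of $\psi_n$ is $\asymp n$. Let the $X(p)$ be independent random variables. For odd $p$, $X(p)$ takes the values $1,0,-1$ with probabilities $\frac14,\frac12,\frac14$, and $X(2)$ takes them with probabilities $\frac18,\frac34,\frac18$. This is the law of $\chi_a(p)$ when $a$ is uniform in the group
\[
G_p=\Q_p^*/(\Q_p^*)^2,
\]
which has order $4$ for odd $p$ and order $8$ for $p=2$. Put $L(s,X)=\prod_p(1-X(p)p^{-s})^{-1}$.

We average over $M<n\le M+N$, where $M$ and $N$ are positive integers, and we always write $T=M+N$. Let $\Phi_{M,N}(\tau)$ be the proportion of these $n$ with $L(1,\psi_n)>e^\gamma\tau$, and $\Psi_{M,N}(\tau)$ the proportion with $L(1,\psi_n)<\zeta(2)/(e^\gamma\tau)$.

\begin{result}{Theorem 1}
Let $N\ge16$. If $\log N/(\log_2T)^3\to\infty$, then for each fixed $\tau>0$
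\[
\Phi_{M,N}(\tau)\to\operatorname{Prob}\big(L(1,X)>e^\gamma\tau\big).
\]
There is an absolute constant $C$ such that, if $\tau\to\infty$ with $\tau\le\frac13\log_2N-\log_3T-C$, then
\[
\Phi_{M,N}(\tau)=\exp\Big(-(2+o(1))\frac{e^{\tau-C_1}}{\tau}\Big).
\]
The same estimate holds for $\Psi_{M,N}(\tau)$.
\end{result}

The basic case is $M=1$. But $M$ may be much larger than $N$: if the discriminants are of size about $x$, then the limit law is already visible in any $\exp((\log_3x)^4)$ consecutive terms. Notice also that the exponent in the tail is twice that in \eqref{gs}. Theorem 1 comes from a formula for the moments.

\begin{result}{Theorem 2}
There is an absolute constant $c>0$ such that, for $N\ge16$ and all complex $z$ with $|z|+1\le c(\log N)^{1/3}/\log_2T$,
\[
\frac1N\sum_{M<n\le M+N}L(1,\psi_n)^z=\E\big(L(1,X)^z\big)+O\big(\exp(-c(\log N)^{1/3})\big).
\]
\end{result}

For example, if $d_n$ is the discriminant of $\Q(\sqrt{-n!})$ and $h(d_n)$ its class number, then $h(d_n)/\sqrt{|d_n|}$ has mean value $\frac{13}{12\pi}\prod_{p>2}\big(1+\frac1{2(p^2-1)}\big)$.

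Our treatment of the large primes uses very little about factorials. For $a=u/v$ in lowest terms put $\hgt(a)=|uv|$. Call a sequence $a_0=1,a_1,a_2,\dots$ of non-zero rationals \emph{slowly varying} if $a_n$ is not a square for $n\ge2$, and if there is a constant $B\ge1$ such that
\begin{itemize}
\item $\hgt(a_n/a_{n-1})\le(2n)^B$ for all $n\ge1$;
\item no class of $\Q^*/(\Q^*)^2$ contains $a_n$ for more than $B$ indices $n\ge1$.
\end{itemize}
The sequence $\pm n!$ is slowly varying with $B=2$, because a product of two or more consecutive positive integers is never a square (Erd\H os [12], and independently Rigge).

\begin{result}{Theorem 3}
Let $(a_n)$ be slowly varying. For $T\ge3$ and $y\ge(\log T)^{40}$ we have
\[
\frac1N\sum_{M<n\le M+N}\Big|\log\frac{L(1,\chi_{a_n})}{L(1,\chi_{a_n};y)}\Big|^2\ll_B y^{-1/40}+\frac1N\log^2\Big(2+\frac{\log T}{\log y}\Big).
\]
\end{result}

The idea is that $\chi_{a_n}$ may have an enormous conductor, while $\chi_{a_n/a_m}$ has a small one when $m$ is near $n$. So we apply \eqref{qrh} to the quotients. It shows that neighbouring characters are nearly orthogonal on ranges of primes where nothing is known about any one of them, and so few of them can be biased there.

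The effect is clearest for the product $P_n$ of the first $n$ primes. Here all the small primes ramify, and Littlewood's argument on GRH places $L(1,\chi_{\pm P_n})$ between $\frac12+o(1)$ and $2+o(1)$.

\begin{result}{Theorem 4a}
For either sign and every $M\ge1$,
\[
\sum_{M<n\le M+M^{1/40}}\big(L(1,\chi_{\pm P_n})-1\big)^2\ll1 .
\]
In particular, for all but $O(M^{119/120})$ integers $n\le M$, the class number of $\Q(\sqrt{-P_n})$ is $\frac2\pi\sqrt{P_n}\,(1+O(n^{-1/120}))$.
\end{result}

The same argument shows that, among the small twists of any real character, the primes responsible for the factor $2$ matter only boundedly often.

\begin{result}{Theorem 4b}
Let $d$ be any fundamental discriminant with $|d|$ large, and let $(\log|d|)^{-1/100}\le\delta\le1$. Then
\[
\big|\log L(1,\chi_{de})-\log L(1,\chi_{de};\log|d|)\big|\le\delta
\]
for all but $O(\delta^{-2})$ of the fundamental discriminants $e$ with $|e|\le\exp((\log|d|)^{1/20})$.
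\end{result}

Finally, the limit law persists a little way into the critical strip. There the pointwise bound for $\log L(s,\psi_n)$ given by GRH is a positive power of $n$.

\begin{result}{Theorem 5}
Fix $s$ with $\operatorname{Re}s>79/80$. As $N\to\infty$, the values $L(s,\psi_n)$ with $1<n\le N+1$ converge in distribution to $L(s,X)$.
\end{result}

Several of the ingredients have precedents. That a function on the primes can correlate with only a few characters of small conductor is familiar from the work of Granville and Soundararajan [15], and Elliott and Kish [11] express it as a large sieve inequality; Proposition 5.1 is of this type. Comparing $n!$ with $(n+h)!$ is the device of Garaev, Luca and Shparlinski [13] for character sums to a single prime modulus. Section 4 follows the method of B\'esineau [1] and Kim [16] for digital functions in coprime bases, keeping track of the number and size of the bases. For a fixed set of primes the exponents in $n!$ were treated by Luca and St\u anic\u a [18]. For the unit part at a single prime see Deshouillers and Luca [8] and Sobolewski [21].

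I know of no earlier limit law for $L(1,\chi_d)$ along an exponentially growing sequence, with or without GRH. These results nevertheless fall short of the central problem of [14] and [19]. They do not improve \eqref{lit} for every $d$, and they settle neither the second nor the third conjecture of Montgomery and Vaughan. Nor does the method reach sequences such as $2^n-1$, which are not slowly varying.

\section{Preliminary Lemmas}

The three facts in this section are standard. The first is our only use of \eqref{qrh}.

\begin{result}{Lemma 2.1}
Let $\chi$ be a primitive character of conductor $q>1$, and let $Y\ge2$. Then
\begin{equation}\label{dy}
\sum_{Y<p\le2Y}\chi(p)\ll\frac{Y^{7/8}(\log qY)^2}{\log Y}.
\end{equation}
For fixed $s$ with $\sigma=\operatorname{Re}s>7/8$ the Euler product for $L(s,\chi)$ converges, and
\begin{equation}\label{tail}
\log L(s,\chi)-\log L(s,\chi;Y)\ll_sY^{7/8-\sigma}(\log qY)^2 .
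\end{equation}
\end{result}

\begin{proof}
By \eqref{qrh} and the functional equation, the non-trivial zeros $\rho$ have $\frac18\le\operatorname{Re}\rho\le\frac78$. So the sum of $1/|\rho|$ over $|\operatorname{Im}\rho|\le Y$ is $\ll(\log qY)^2$. The explicit formula truncated at height $Y$ (see [7, Chapter 19]) now gives $\sum_{p\le Y}\chi(p)\log p\ll Y^{7/8}(\log qY)^2$. Both claims follow by partial summation. The higher prime powers contribute $O(Y^{1-2\sigma})$ to \eqref{tail}.
\end{proof}

The second is Bombieri's form [2] of Bessel's inequality.

\begin{result}{Lemma 2.2}
For vectors $u,v_1,\dots,v_R$ in an inner product space,
\[
\sum_i|\langle u,v_i\rangle|^2\le\|u\|^2\max_i\sum_j|\langle v_i,v_j\rangle| .
\]
\end{result}

The third is van der Corput's inequality.

\begin{result}{Lemma 2.3}
If $f$ takes the values $\pm1$ and $1\le H\le N$ is an integer, then
\[
\Big|\frac1N\sum_{M<n\le M+N}f(n)\Big|^2\ll\frac1H+\frac HN+\frac1H\sum_{h=1}^{H}\Big|\frac1N\sum_{M<n\le M+N}f(n+h)f(n)\Big| .
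\]
\end{result}

\section{The random Euler product and its moments}

Fix $s$ with $\sigma>\frac12$. The independent variables $-\log(1-X(p)p^{-s})$ are $O(p^{-\sigma})$ and have mean $O(p^{-2\sigma})$. Their sum therefore converges almost surely, and each exponential moment of its partial sums is bounded. So the moments of the truncations $L(s,X;y)$, and of their logarithms, converge to those of the limit. In particular
\[
\E\big(L(1,X)^z\big)=\prod_pE_p(z),\qquad E_p(z)=\E\big((1-X(p)/p)^{-z}\big).
\]
Every atom of every summand has mass at most $\frac34$. By L\'evy's theorem on sums of independent discrete variables, $L(1,X)$ has a continuous distribution function.

\begin{result}{Proposition 3.1}
As $k\to+\infty$, both $\log\E(L(1,X)^k)$ and $\log\E((\zeta(2)/L(1,X))^k)$ are equal to
\[
k(\log_2k+\gamma)+\frac k{\log k}\big(C_1-1-\log2+o(1)\big).
\]
\end{result}

\begin{proof}
We follow the calculation in [14, \S3]. For $p\le k^{2/3}$, the value $X(p)=1$ shows that $\log E_p(k)=-k\log(1-1/p)+O(1)$. For $p>k^{2/3}$ we use $\frac12(1+\cosh u)=\cosh^2(u/2)$ to get
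\[
\log E_p(k)=2\log\cosh(k/2p)+O(k/p^2).
\]
Put $G(t)=\log\cosh t$ for $t<1$, and $G(t)=\log\cosh t-t$ for $t\ge1$. Summing over $p$ gives
\[
\log\E\big(L(1,X)^k\big)=-k\sum_{p\le k/2}\log\Big(1-\frac1p\Big)+2\sum_pG\Big(\frac k{2p}\Big)+O(k^{2/3}).
\]
By the prime number theorem the first term is $k\big(\log_2k+\gamma-(\log2+o(1))/\log k\big)$. Since $G(t)\ll\min(1,t^2)$, the second is
\[
\frac k{\log k}\Big(\int_0^\infty G(t)\frac{dt}{t^2}+o(1)\Big).
\]
Integration by parts on $(0,1)$ and on $(1,\infty)$ shows that the integral is $C_1-1$.

For $E_p(-k)$ the only change is that $\log(1+1/p)$ replaces $-\log(1-1/p)$. This lowers the first term by $k\log\zeta(2)+O(1)$.
\end{proof}

\section{Estimates for character sums with factorials}

Here we show that $n!$ is equidistributed in a product of many groups $G_p$. Write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the nearest integer. We start with one prime.

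\begin{result}{Lemma 4.1}
There is an absolute constant $c_0>0$ with the following property. Let $\omega$ be a non-trivial character of $G_p$, and put $f(n)=\omega(n!)$. For every real $\theta$, and every set $I$ of $H$ consecutive non-negative integers,
\[
\sum_{n\in I}f(n)e(n\theta)\ll H\exp\Big(-c_0\frac{\log H}{\log p}\Big).
\]
\end{result}

\begin{proof}
We shall find a base $q=p^{O(1)}$ and an absolute constant $\rho<1$ such that
\begin{equation}\label{block}
\Big|\sum_{bq^\lambda\le n<(b+1)q^\lambda}f(n)e(n\theta)\Big|\le(\rho q)^\lambda
\end{equation}
for all integers $b,\lambda\ge0$. Choosing $\lambda$ with $q^\lambda\le\sqrt H<q^{\lambda+1}$, we then see that the sum over $I$ is at most $H\rho^\lambda+2\sqrt H$, which is enough.

\emph{Odd primes.} Put $\eta=\omega(-p)$, and let $n_0$ be the least residue of $n$ modulo $p$. Separating the multiples of $p$ in $n!$, and using Wilson's theorem, we get
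\[
f(n)=\eta^{\lfloor n/p\rfloor}\,\omega(n_0!)\,f(\lfloor n/p\rfloor).
\]
Apply this twice. As $p+1$ is even, $f(a+p^2m)=f(a)f(m)$ for $0\le a<p^2$. With $q=p^2$, the left side of \eqref{block} is therefore $\prod_{j<\lambda}|S(q^j\theta)|$, where
\[
S(\theta)=\Big(\sum_{a=0}^{p-1}\omega(a!)e(a\theta)\Big)\Big(\sum_{a=0}^{p-1}\eta^a\omega(a!)e(ap\theta)\Big)=S_1S_2 .
\]
It suffices to show that one of $|S_1|$, $|S_2|$ is at most $0.9p$.

Suppose first that $\omega$ is the Legendre symbol on units. Let $z_a$ be the terms of $S_1$, with $z_{-1}=z_p=0$. Then $\sum_az_a\overline{z_{a-1}}=e(\theta)\sum_{a=1}^{p-1}(\frac ap)=0$. By Cauchy's inequality,
\[
4|S_1|^2\le(p+1)\sum_{a=0}^p|z_a+z_{a-1}|^2=2p(p+1),
\]
so that $|S_1|\le\sqrt{2/3}\,p$.

Otherwise $\omega$ is trivial on units and $\eta=-1$. Put $x=\pi p\|\theta\|$. If $x\le\pi/3$, then $|S_2|\le1/|\cos\pi p\theta|\le2\le\frac23p$. If $x\ge2\pi/3$, then $|S_1|\le1/(2\|\theta\|)\le\frac34p$. In the remaining range
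\[
\frac{|S_1|}p=\frac{\sin x}{p\sin(x/p)}\le\frac{\sin x}{3\sin(x/3)}=1-\frac43\sin^2\frac x3<0.9 .
\]

\emph{The prime $2$.} Now $f(n)=g(n)f(\lfloor n/2\rfloor)$, where
\[
g(n)=\omega(2)^{\lfloor n/2\rfloor}\prod_{\substack{j\le n\\ j\text{ odd}}}\omega(j).
\]
The function $g$ has period $8$, since $1\cdot3\cdot5\cdot7\equiv1\pmod8$, and $g(0)=1$. Thus
\begin{equation}\label{win}
f(n)=\prod_{i\ge0}g(\lfloor n/2^i\rfloor),
\end{equation}
and each factor depends on three consecutive binary digits of $n$.

Put $F(a)=f(4a)=f(a)g(2a)g(4a)$, and note that $F(2a)=F(a)$. We claim that $F$ is not of the form $(\pm1)^a$. If it were, then $F(a)=F(2a)=1$ for all $a$. Then $f$ would have period $4$, and so would $\omega(n)=f(n)f(n-1)$. This gives $\omega(m)=\omega(4m)=\omega(4)=1$ for all $m\ge1$, a contradiction. Hence, for some $r$,
\[
\rho_0=\max_\theta\Big|2^{-r}\sum_{0\le a<2^r}F(a)e(a\theta)\Big|<1 .
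\]
There are only seven characters $\omega$, so we may regard $r$ and $\rho_0$ as absolute.

Take $q=2^{r+4}$, and choose $n$ at random in the range of \eqref{block}. Its last $\lambda$ digits in base $q$ are independent blocks of $r+4$ binary digits. Call a block \emph{free} if it begins and ends with two zeros; this has probability $\frac1{16}$. A free block has the value $4a_j$, with $a_j$ uniform in $[0,2^r)$. Let $n'$ be obtained from $n$ by replacing each free block by zero. By \eqref{win},
\[
f(n)=f(n')\prod_{j\text{ free}}F(a_j).
\]
Conditionally on $n'$ and on the set of free blocks, the mean of $f(n)e(n\theta)$ therefore has modulus at most $\rho_0^{\nu}$, where $\nu$ is the number of free blocks. Averaging gives \eqref{block} with $\rho=(15+\rho_0)/16$.
\end{proof}

We turn to correlations. For a power $Q$ of $p$, let $\omega_Q(m)=\omega(m)$ if $Q\nmid m$, and $\omega_Q(m)=0$ otherwise. This function has period $p^2Q$. For $h\ge1$ we have
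\begin{equation}\label{per}
f(n+h)f(n)=\prod_{t=1}^h\omega_Q(n+t),
\end{equation}
unless $Q$ divides one of $n+1,\dots,n+h$. Letting $Q$ grow, we see that the mean value $\gamma_\omega(h)$ of $f(n+h)f(n)$ exists. It differs by at most $h/Q$ from the mean value of the right side of \eqref{per}.

\begin{result}{Lemma 4.2}
We have $\sum_{h=1}^H\gamma_\omega(h)^2\ll H\exp(-c_0\log H/\log p)$.
\end{result}

\begin{proof}
A correlation sequence is positive definite. By Herglotz's theorem, $\gamma_\omega(h)=\int e(h\theta)\,d\mu(\theta)$ for some probability measure $\mu$. Hence
\[
\sum_{h=1}^H\gamma_\omega(h)^2=\lim_{R\to\infty}\frac1R\sum_{n\le R}f(n)\int\sum_{h=1}^Hf(n+h)e(h\theta)\,d\mu(\theta),
\]
and Lemma 4.1 bounds the innermost sum.
\end{proof}

\begin{result}{Proposition 4.3}
There is an absolute constant $c_1>0$ with the following property. Let $S$ be a set of at most $k$ primes, none exceeding $y$, and let $\omega$ be a non-trivial character of $\prod_{p\in S}G_p$. Then, uniformly in $M$,
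\[
\frac1N\sum_{M<n\le M+N}\omega(n!)\ll\sqrt k\,\exp\Big(-c_1\frac{\log N}{k\log y}\Big).
\]
\end{result}

\begin{proof}
Write $\omega=\prod_{p\in S}\omega_p$. We may assume that each $\omega_p$ is non-trivial. Put $H=\lfloor N^{1/(8k)}\rfloor$. If $H<y$, then $\log N/(k\log y)$ is bounded and there is nothing to prove. So suppose that $H\ge y$.

For $p\in S$ let $Q_p$ be the least power of $p$ with $Q_p\ge H^2$, and let $1\le h\le H$. The identities \eqref{per} hold for all $p\in S$ at once, apart from $O(kN/H)$ values of $n$ in our interval. Their right sides have the coprime periods $p^2Q_p\le H^5$, whose product is at most $H^{5k}\le N^{5/8}$. By the Chinese remainder theorem, the mean of the product of these right sides over a full period is the product of their means.

Fix one prime $p\in S$, and bound the other means by $1$. We obtain
\[
\Big|\frac1N\sum_{M<n\le M+N}\omega((n+h)!)\,\omega(n!)\Big|\le|\gamma_{\omega_p}(h)|+O\Big(\frac kH\Big).
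\]
By Lemma 2.3, Cauchy's inequality and Lemma 4.2, the square of the average in the Proposition is
\[
\ll\frac kH+\exp\Big(-\frac{c_0\log H}{2\log y}\Big).
\]
Since $\log H\gg(\log N)/k$, the result follows.
\end{proof}

We shall use this in the following form. Let $S$ be as above, and let $\phi$ be a function on $\{0,\pm1\}^S$ with $|\phi|\le1$. Then $a\mapsto\phi((\chi_a(p))_{p\in S})$ is a function on $\prod_{p\in S}G_p$, a group of order at most $8^k$. Its Fourier coefficients have modulus at most $1$, and its mean is the expectation of $\phi((X(p))_{p\in S})$. Since $\omega(\pm n!)=\omega(\pm1)\omega(n!)$, we find that
\begin{equation}\label{equi}
\frac1N\sum_{M<n\le M+N}\phi\big((\psi_n(p))_{p\in S}\big)-\E\,\phi\big((X(p))_{p\in S}\big)\ll9^k\exp\Big(-c_1\frac{\log N}{k\log y}\Big).
\end{equation}

\section{Short Euler products: Proofs of Theorems 3, 4a and 4b}

In the next result only the quotients of the numbers $a$ are restricted. The conductors of the $\chi_a$ may be arbitrarily large.

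\begin{result}{Proposition 5.1}
Let $Y\ge2$ and $B\ge1$. Let $\mathcal A$ be a family of at most $Y^{1/40}$ non-zero rationals, with at most $B$ members in any class modulo squares. Suppose that $\hgt(a/a')\le\exp(2BY^{1/20})$ for all $a,a'\in\mathcal A$. Then for any complex numbers $b_p$ with $|b_p|\le1$,
\[
\sum_{a\in\mathcal A}\Big|\sum_{Y<p\le2Y}b_p\chi_a(p)\Big|^2\ll_B\Big(\frac Y{\log Y}\Big)^2 .
\]
\end{result}

\begin{proof}
The members of $\mathcal A$ may ramify at many of the primes in question, so we first split $\chi_a(p)$ into characters of $G_p$. For odd $p$ and a $p$-adic unit $u$, define $\omega_p^\pm(p^vu)=(\pm1)^v(\frac up)$. Then
\[
\chi_a(p)=\tfrac12\big(\omega_p^+(a)+\omega_p^-(a)\big).
\]
It is enough to prove the bound with $\omega_p^\pm(a)$ in place of $\chi_a(p)$, for a fixed sign.

Consider the vectors $v_a=(\omega_p^\pm(a))_{Y<p\le2Y}$. By multiplicativity,
\[
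\langle v_a,v_{a'}\rangle=\sum_{Y<p\le2Y}\omega_p^\pm(a/a').
\]
The summand equals $\chi_{a/a'}(p)$ unless $p$ divides $\hgt(a/a')$, and there are $O_B(Y^{1/20})$ such primes. If $a/a'$ is not a square, then $\chi_{a/a'}$ is non-principal, with conductor at most $4\hgt(a/a')$. In that case \eqref{dy} gives
\[
\langle v_a,v_{a'}\rangle\ll_B\frac{Y^{7/8+1/10}}{\log Y}=\frac{Y^{39/40}}{\log Y}.
\]
For a given $a$ there are at most $B$ other choices of $a'$, and for these we use the trivial bound. Thus $\sum_{a'}|\langle v_a,v_{a'}\rangle|\ll_BY/\log Y$. Now apply Lemma 2.2 with $u=(b_p)$.
\end{proof}

Let $(a_n)$ be slowly varying, let $T\ge3$, and let $Y\ge(\log T)^{40}$. Put $H=\min(N,\lfloor Y^{1/40}\rfloor)$, and divide $(M,M+N]$ into at most $2N/H$ blocks of at most $H$ consecutive integers. For $m,n$ in the same block,
\[
\log\hgt(a_n/a_m)\le BH\log2T\le2BY^{1/20}.
\]
So Proposition 5.1 applies to each block, and for $|b_p|\le1$ we get
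\begin{equation}\label{chain}
\Big(\frac1N\sum_{M<n\le M+N}\Big|\sum_{Y<p\le2Y}b_p\chi_{a_n}(p)\Big|^2\Big)^{1/2}\ll_B\frac Y{\log Y}\big(Y^{-1/80}+N^{-1/2}\big).
\end{equation}
For $2\le n\le T$ the logarithm of the conductor of $\chi_{a_n}$ is $\ll_BT\log T$. Hence \eqref{tail} gives
\begin{equation}\label{far}
\log L(s,\chi_{a_n})-\log L(s,\chi_{a_n};Z)\ll_{B,s}Z^{23/24-\sigma}(\log Z)^2\qquad(Z\ge T^{24}).
\end{equation}

\begin{proof}[Proof of Theorem 3]
Let $Z$ be the first of $y,2y,4y,\dots$ which is at least $T^{24}$. By \eqref{far},
\[
\log\frac{L(1,\chi_{a_n})}{L(1,\chi_{a_n};y)}=\sum_{y<p\le Z}\frac{\chi_{a_n}(p)}p+O_B(y^{-1/80}).
\]
Use \eqref{chain} with $b_p=Y/p$ for each $Y=2^jy<Z$. By Minkowski's inequality, the root mean square of the sum over $p$ is
\[
\ll_B\sum_{Y=2^jy<T^{24}}\frac{Y^{-1/80}+N^{-1/2}}{\log Y}\ll y^{-1/80}+N^{-1/2}\log\Big(2+\frac{\log T}{\log y}\Big).\qedhere
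\]
\end{proof}

\begin{proof}[Proof of Theorem 4a]
The sequence $\pm P_n$ is slowly varying, and we may suppose that $M$ is large. Take $y=M$ and $N=\lfloor M^{1/40}\rfloor$ in Theorem 3. For $n>M$ every prime up to $y$ divides $P_n$, so that $L(1,\chi_{\pm P_n};y)=1$. We obtain
\[
\sum_{M<n\le M+N}|\log L(1,\chi_{\pm P_n})|^2\ll1 .
\]
In particular each logarithm is bounded, and the first assertion follows.

Adding these estimates, we find that the sum of $(L(1,\chi_{-P_n})-1)^2$ over $n\le M$ is $\ll M^{39/40}$. So at most $O(M^{119/120})$ of its terms exceed $M^{-1/60}$. The field $\Q(\sqrt{-P_n})$ has discriminant $-4P_n$, and the class number formula gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem 4b]
Put $y=\log|d|$. Let $\mathcal E$ be any set of at most $y^{1/40}$ fundamental discriminants $e$ with $|e|\le\exp(y^{1/20})$. Proposition 5.1 applies to $\mathcal A=\{de:e\in\mathcal E\}$, with $B=1$, for every $Y\ge y$. By \eqref{tail}, truncating the Euler products at any point beyond $y^{32}$ changes their logarithms by $O(1/y)$. Summing over $Y=2^jy<y^{32}$ as before, we get
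\[
\sum_{e\in\mathcal E}\big|\log L(1,\chi_{de})-\log L(1,\chi_{de};y)\big|^2\ll1 .
\]
If $\mathcal E$ consists of exceptions to the Theorem, this shows that $|\mathcal E|\ll\delta^{-2}\le y^{1/50}$. So there are fewer than $\lfloor y^{1/40}\rfloor$ exceptions in all, and we may take $\mathcal E$ to be the set of all of them.
\end{proof}

\section{Moments of $L(1,\psi_n)$: Proof of Theorem 2}

Put $\ell=(\log N)^{1/3}$. Fix $0<c_2\le1$ with $4c_2^3\le c_1$, and set
\[
y=e^{c_2\ell},\qquad k=\lfloor c_2\ell\rfloor .
\]
The constant $c$ will be small in terms of $c_2$. Our hypothesis is that $(|z|+1)\log_2T\le c\ell$, and $\log_2T\ge1$ because $N\ge16$. If $c\le c_2/40$, it follows that $k\ge1$ and $(\log T)^{40}\le y\le T$.

By \eqref{far} and Mertens' theorem, there is an absolute constant $A$ such that
\begin{equation}\label{size}
|\log L(1,\psi_n)|\le A\log_2T,\qquad-\sum_{p\le y}\log\Big(1-\frac1p\Big)\le A\log_2T .
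\end{equation}

\emph{The large primes.} By \eqref{size},
\[
\big|L(1,\psi_n)^z-L(1,\psi_n;y)^z\big|\le|z|e^{Ac\ell}\,\Big|\log\frac{L(1,\psi_n)}{L(1,\psi_n;y)}\Big| .
\]
By Theorem 3 and Cauchy's inequality, the average of this over $n$ is
\begin{equation}\label{e1}
\ll\ell e^{Ac\ell}\big(y^{-1/80}+\ell N^{-1/2}\big).
\end{equation}
In the model, $E_p(z)=1+O((|z|+1)^2/p^2)$ for $p>y$. Hence
\begin{equation}\label{e2}
\E\big(L(1,X)^z\big)-\E\big(L(1,X;y)^z\big)\ll\ell^2e^{Ac\ell}/y .
\end{equation}

\emph{The small primes.} For $x\in\{0,\pm1\}$ put $h_p(x)=(1-x/p)^{-z}-1$. Then
\[
|h_p(x)|\le m_p:=(1-1/p)^{-|z|}-1 .
\]
Since $1+3m_p\le(1+m_p)^3$, \eqref{size} gives $\prod_{p\le y}(1+3m_p)\le e^{3Ac\ell}$. Now expand
\[
L(1,\psi_n;y)^z=\sum_S\prod_{p\in S}h_p(\psi_n(p)),
\]
where $S$ runs over the sets of primes up to $y$, and expand $L(1,X;y)^z$ in the same way. In either expansion the sets with $|S|>k$ contribute at most
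\begin{equation}\label{e3}
3^{-k}\prod_{p\le y}(1+3m_p)\ll e^{-c_2\ell+3Ac\ell}.
\end{equation}
To each set with $|S|\le k$ we apply \eqref{equi}. By the choice of $c_2$,
\[
9^k\exp\Big(-c_1\frac{\log N}{k\log y}\Big)\le\exp\Big(3c_2\ell-\frac{c_1\ell}{c_2^2}\Big)\le e^{-c_2\ell}.
\]
So the total error from these sets is
\begin{equation}\label{e4}
\ll e^{-c_2\ell}\sum_S\prod_{p\in S}m_p\le e^{-c_2\ell+3Ac\ell}.
\end{equation}
If $c$ is small enough in terms of $c_2$ and $A$, then each of \eqref{e1}--\eqref{e4} is $O(e^{-c\ell})$. This proves Theorem 2.

\section{The distribution function: Proof of Theorem 1}

Suppose that $\log N/(\log_2T)^3\to\infty$. Then Theorem 2 applies to each fixed $z=it$, and shows that the characteristic function of $\log L(1,\psi_n)$ tends to that of $\log L(1,X)$. The limit has a continuous distribution function, so the first assertion follows.

For the tails we use the usual exponential tilting argument. Put
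\[
V=\frac{2e^{\tau-C_1}}\tau,\qquad W_n=\tau\log\frac{L(1,\psi_n)}{e^\gamma\tau},
\]
so that $\Phi_{M,N}(\tau)$ is the proportion of $n$ with $W_n>0$.

Fix $\lambda\in[1,3]$ and let $k=\lambda V\tau$. If $C$ is large enough, then $z=k$ lies in the range of Theorem 2, and the error term there is negligible beside the main term. Also
\[
\log_2k-\log\tau=\frac{\log\lambda+\log2-C_1+o(1)}\tau .
\]
Theorem 2 and Proposition 3.1 therefore give
\begin{equation}\label{mgf}
\frac1N\sum_{M<n\le M+N}e^{\lambda VW_n}=\exp\big(V(\Lambda(\lambda)+o(1))\big),\qquad\Lambda(\lambda)=\lambda\log\lambda-\lambda .
\end{equation}
The choice $\lambda=1$ yields $\Phi_{M,N}(\tau)\le\exp(-(1+o(1))V)$.

For the lower bound fix $0<\eta<\frac12$, and take $\lambda=e^\eta$ and $\mu=e^{2\eta}$. The terms with $W_n\le0$ contribute at most $\exp(V(\Lambda(1)+o(1)))$ to \eqref{mgf}. Those with $W_n\ge2\eta$ contribute at most
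\[
\exp\big(V(\Lambda(\mu)-2\eta(\mu-\lambda)+o(1))\big).
\]
Now $\Lambda'(t)=\log t$ is positive on $(1,\lambda)$ and less than $2\eta$ on $(\lambda,\mu)$. So both contributions are negligible, and \eqref{mgf} remains true when the sum is restricted to $0<W_n<2\eta$. It follows that
\[
\Phi_{M,N}(\tau)\ge\exp\big(V(\Lambda(\lambda)-2\lambda\eta+o(1))\big)=\exp\big(-V((1+\eta)e^\eta+o(1))\big).
\]
Letting $\eta\to0$ gives the estimate for $\Phi_{M,N}$.

For $\Psi_{M,N}$ we replace $L(1,\psi_n)$ by $\zeta(2)/L(1,\psi_n)$ in the definition of $W_n$, and use Theorem 2 with $z=-k$. By Proposition 3.1 the formula \eqref{mgf} is unchanged, and so is the rest of the argument.

\section{Values in the critical strip: Proof of Theorem 5}

Take $M=1$, $T=N+1$ and $y=(\log T)^{40}$. Implied constants may depend on $s$.

For $y\le Y<T^{24}$ we have $Y^{1/40}\le N$. So \eqref{chain}, with $b_p=(Y/p)^s$, shows that $\sum_{Y<p\le2Y}\psi_n(p)p^{-s}$ has root mean square $\ll Y^{79/80-\sigma}$. The sum of these bounds over $Y=2^jy$ is $\ll y^{79/80-\sigma}=o(1)$. The remaining large primes contribute $o(1)$ by \eqref{far}, and the higher powers of primes $p>y$ contribute $O(y^{1-2\sigma})$. Thus
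\[
\log L(s,\psi_n)-\log L(s,\psi_n;y)\to0
\]
in mean square.

Now consider a monomial of fixed degree $j\ge1$ in the real and imaginary parts of $\log L(s,\psi_n;y)$. It is a sum of at most $y^j$ bounded terms, each depending on the values of $\psi_n$ at no more than $j$ primes. By \eqref{equi}, its average differs from the corresponding moment of $\log L(s,X;y)$ by
\[
\ll_jy^j\exp\Big(-c_1\frac{\log N}{j\log y}\Big)=o(1).
\]
By Section 3, the moments of $\log L(s,X;y)$ tend to those of $\log L(s,X)$. The latter variable has finite exponential moments, so its law is determined by its moments. Hence $\log L(s,\psi_n;y)$, and with it $\log L(s,\psi_n)$, converges in distribution to $\log L(s,X)$. Exponentiating gives Theorem 5.

\end{document}
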